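\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\id}{id}
\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[The generalized Taylor complex]
{A short proof that the generalized Taylor complex is a resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each multidegree, Herzog's generalized Taylor complex is a tensor
product of two complexes of vector spaces. Its acyclicity follows at
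once.
\end{abstract}

\section*{Introduction}

Let $I$ and $J$ be monomial ideals in a polynomial ring
$S=K[x_1,\ldots,x_n]$ over a field $K$. From multigraded free
resolutions $\FF$ of $S/I$ and $\GG$ of $S/J$, Herzog \cite{H} built a
complex $\FF*\GG$ and proved that it resolves $S/(I+J)$. The purpose of
this note is to derive his theorem from one observation. If the
subscript $w$ denotes the component in the multidegree of a monomial
$w$, then
\[
(\FF*\GG)_w\cong \FF_w\otimes_K\GG_w .
\]
This holds because a least common multiple of two monomials divides $w$
exactly when both of them do. Over a field, a tensor product of
resolutions is a resolution, and the theorem follows.

Herzog's theorem contains the resolution of Taylor \cite{Ta}. It also
gives the inequality $\reg(I+J)\leq\reg(I)+\reg(J)-1$, which Terai
\cite{Te} had conjectured and which Kalai and Meshulam \cite{KM} had
proved for squarefree ideals.

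The proof in \cite{H} has three stages. Minimal resolutions of
squarefree ideals are treated by a spectral sequence, which is computed
by localization, faithful flatness and an induction. Polarization then
removes the squarefree hypothesis, and splitting off trivial complexes
removes minimality. Hassanzadeh and Yassemi \cite{HY} follow the same
route to extend the theorem to certain modules, while VandeBogert
\cite{V} and Ferraro and Alvarez \cite{FA} quote the theorem in their
work on multiplicative structures. We know of no other proof of the full
statement. The proof below needs none of these steps and makes no case
distinctions. It applies equally to arbitrary multigraded modules, see
Section~3.

The tools we use are not new. Testing exactness one multidegree at a time
is the method of Bayer, Peeva and Sturmfels \cite[Section~2]{BPS} for
simplicial resolutions. When $\FF$ and $\GG$ are cellular, $\FF*\GG$ is
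supported on the join of the two cell complexes, and this case of the
theorem appears in Yang \cite[Proposition~2.88]{Y}. The isomorphism
above is the algebraic form of the fact that restricting to labels which
divide $w$ commutes with joins. Degreewise tensor products and their
K\"unneth formulas are familiar in persistent homology, see
\cite{BM,GP}. What we add is the identification of Herzog's complex with
such a product.

\section{The complex}

We recall the definition from \cite[Section~1]{H}. Multigraded means
$\ZZ^n$-graded, and we name multidegrees by monomials. Thus $M_w$ is the
component of a module $M$ in the multidegree of $w$, and $u_g$ is the
monomial with the multidegree of a homogeneous element $g$. A non-minimal
resolution may have shifts outside $\NN^n$, so we allow negative
exponents. Then $u\mid v$ means that $v/u\in S$, and the least common
multiple $[u,v]$ is formed by taking the larger exponent of each
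variable.

Let $\FF$ and $\GG$ be multigraded free resolutions of $S/I$ and $S/J$,
minimal or not, and fix homogeneous bases of all $F_j$ and $G_k$. The
letters $g,h$ denote basis elements of $\FF$, and $e,f$ denote basis
elements of $\GG$. Being homogeneous, the differentials have the form
\[
\phi(g)=\sum_h a_{gh}\frac{u_g}{u_h}\,h,\qquad
\psi(e)=\sum_f b_{ef}\frac{u_e}{u_f}\,f
\]
with $a_{gh},b_{ef}\in K$. Here and below, sums run only over the terms
with nonzero scalar coefficient, so that $u_h\mid u_g$ and $u_f\mid u_e$.

The module $(\FF*\GG)_i$ is free on the symbols $g*e$ with $g\in F_j$,
$e\in G_k$ and $j+k=i$. It is graded by $u_{g*e}=[u_g,u_e]$, and the
differential is
\[
\alpha(g*e)=\sum_h a_{gh}\frac{u_{g*e}}{u_{h*e}}\,h*e
+(-1)^j\sum_f b_{ef}\frac{u_{g*e}}{u_{g*f}}\,g*f .
\]
The fractions lie in $S$. That $\alpha^2=0$ will come out of the proof
in Section~2.

We also need an augmentation. A bar denotes a residue class. The
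augmentations $\epsilon\colon F_0\to S/I$ and $\eta\colon G_0\to S/J$
have the form $\epsilon(g)=c_g\overline{u_g}$ and
$\eta(e)=d_e\overline{u_e}$ with $c_g,d_e\in K$, where the scalar is $0$
if the monomial is not in $S$. Define an $S$-linear map
\[
\pi\colon(\FF*\GG)_0\longrightarrow S/(I+J),\qquad
\pi(g*e)=c_gd_e\,\overline{u_{g*e}} .
\]
In the usual situation, where $F_0=G_0=S$ and $\epsilon,\eta$ are the
canonical maps, $\pi$ is the canonical map as well.

\section{Acyclicity}

We now prove \cite[Theorem~2.1]{H}.

\begin{Theorem}[Herzog]\label{main}
For all monomial ideals $I,J\subset S$ and all multigraded free
resolutions $\FF$ of $S/I$ and $\GG$ of $S/J$, the complex $\FF*\GG$ is
a multigraded free resolution of $S/(I+J)$.
\end{Theorem}

The only outside fact we use is the simplest case of the K\"unneth
formula. Its standard proof is included.

\begin{Lemma}\label{kunneth}
If $\epsilon\colon\CC\to V$ and $\eta\colon\DD\to W$ are resolutions in
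the category of $K$-vector spaces, then so is
$\epsilon\otimes\eta\colon\CC\otimes_K\DD\to V\otimes_KW$.
\end{Lemma}

\begin{proof}
The kernel $\EE$ of $\CC\to V$ is an exact complex of vector spaces.
Choosing complements to its cycles gives a homotopy $s$ with
$\partial s+s\partial=\id$, and $s\otimes\id$ satisfies the same equation
on $\EE\otimes_K\DD$. Hence the surjection
$\CC\otimes_K\DD\to V\otimes_K\DD$ has exact kernel and induces an
isomorphism in homology. Finally, $V\otimes_K\DD$ resolves $V\otimes_KW$
because $V\otimes_K-$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a monomial $w$. For a basis element $y$ of $\FF$, $\GG$ or $\FF*\GG$
with $u_y\mid w$, put $y_w=(w/u_y)y$. These elements form $K$-bases of
$\FF_w$, $\GG_w$ and $(\FF*\GG)_w$. Since $u_{g*e}\mid w$ if and only if
$u_g\mid w$ and $u_e\mid w$, the rule
\begin{equation}\label{theta}
\theta_w\colon(\FF*\GG)_w\longrightarrow\FF_w\otimes_K\GG_w,\qquad
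(g*e)_w\longmapsto g_w\otimes e_w
\end{equation}
is a bijection of bases. In these bases the monomials disappear from the
differentials: for $g\in F_j$,
\begin{gather*}
\phi(g_w)=\sum_h a_{gh}h_w,\qquad \psi(e_w)=\sum_f b_{ef}f_w,\\
\alpha\bigl((g*e)_w\bigr)=\sum_h a_{gh}(h*e)_w
+(-1)^j\sum_f b_{ef}(g*f)_w .
\end{gather*}
So $\theta_w$ turns $\alpha$ into the differential of
$\FF_w\otimes_K\GG_w$. In particular, $\alpha^2=0$.

Next, $\bar w\mapsto\bar w\otimes\bar w$ gives an isomorphism
\begin{equation}\label{sum}
(S/(I+J))_w\cong(S/I)_w\otimes_K(S/J)_w ,
\end{equation}
since both sides have dimension one if $w\in S\setminus(I\cup J)$ and
vanish otherwise. Under \eqref{theta} and \eqref{sum} the map $\pi$
becomes $\epsilon\otimes\eta$, as both send $g_w\otimes e_w$ to
$c_gd_e\,\bar w\otimes\bar w$.

Now $\FF_w$ resolves $(S/I)_w$ and $\GG_w$ resolves $(S/J)_w$. By
Lemma~\ref{kunneth}, the sequence
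$\FF*\GG\xrightarrow{\pi}S/(I+J)\to0$ is exact in degree $w$. As $w$ was
arbitrary, it is exact.
\end{proof}

\section{Consequences}

As noted in \cite{H}, the iterated product of the resolutions
$0\to S\xrightarrow{v_i}S\to0$ is the Taylor complex of the monomials
$v_1,\ldots,v_r$. Taylor's theorem, which enters the polarization step
in \cite{H}, was not used above, so we have reproved it.

The definition of $\FF*\GG$ and the isomorphism \eqref{theta} make sense
for resolutions of any multigraded $S$-modules $M$ and $N$. Put
\[
M\circ N=\bigoplus_w M_w\otimes_KN_w,\qquad
x_i(y\otimes z)=x_iy\otimes x_iz .
\]
This multigraded $S$-module is the sheaf tensor product of \cite{BM}.

\begin{Proposition}\label{modules}
If $\FF$ and $\GG$ are multigraded free resolutions of $M$ and $N$, then
$\FF*\GG$ is a multigraded free resolution of $M\circ N$.
\end{Proposition}

\begin{proof}
Let $\epsilon$ and $\eta$ be the augmentations. The maps
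$(\epsilon\otimes\eta)\theta_w$ together define a map
$(\FF*\GG)_0\to M\circ N$. It is $S$-linear because $x_iy_w=y_{x_iw}$
for $y=g$, $e$ and $g*e$. Now apply Lemma~\ref{kunneth} in each degree.
\end{proof}

Comparing components, as in \eqref{sum}, one finds
\begin{equation}\label{examples}
(S/I)\circ(S/J)\cong S/(I+J)\quad\text{and}\quad I\circ J\cong I\cap J .
\end{equation}
The second isomorphism recovers VandeBogert's resolution of an
intersection \cite[Section~3]{V}.

The theorem of Hassanzadeh and Yassemi is another special case.

\begin{Corollary}[Hassanzadeh, Yassemi]
Let $M$ be an $\NN^n$-graded module generated by homogeneous elements $y$
such that each $u_y$ is coprime to each minimal monomial generator of
$I$. If $\FF$ and $\GG$ are multigraded free resolutions of $S/I$ and
$M$, then $\FF*\GG$ resolves $M/IM$.
\end{Corollary}

\begin{proof}
Sending $z\in M_w$ to $\bar w\otimes z$ gives an epimorphism
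$M\to(S/I)\circ M$. Its kernel is $\bigoplus_{w\in I}M_w$, which contains
$IM$. Conversely, let $w$ be divisible by a minimal generator $v$ of $I$.
The space $M_w$ is spanned by the elements $(w/u_y)y$ with $u_y\mid w$,
and $v$ divides $w/u_y$ by coprimality. So the kernel is $IM$, and
Proposition~\ref{modules} applies.
\end{proof}

We finish with the numerical bounds. The zero module is given projective
dimension and regularity $-\infty$.

\begin{Corollary}\label{bounds}
Finitely generated $\NN^n$-graded modules $M$ and $N$ satisfy
\begin{enumerate}
\item[(a)] $\beta_i(M\circ N)\leq\sum_{j+k=i}\beta_j(M)\beta_k(N)$ for
all $i$;
\item[(b)] $\projdim(M\circ N)\leq\projdim(M)+\projdim(N)$;
\item[(c)] $\reg(M\circ N)\leq\reg(M)+\reg(N)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Take $\FF$ and $\GG$ minimal. The minimal resolution of $M\circ N$ is a
direct summand of $\FF*\GG$, which gives (a) and (b). All $u_g$ and $u_e$
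lie in $S$. Hence for $g\in F_j$ and $e\in G_k$ the total degrees satisfy
\[
\deg[u_g,u_e]\leq\deg u_g+\deg u_e\leq\reg(M)+\reg(N)+j+k ,
\]
which gives (c).
\end{proof}

By \eqref{examples}, part (a) contains Herzog's bound for the Betti
numbers of $S/(I+J)$. Parts (b) and (c) give the inequalities of
\cite{KM} and \cite{H}, for sums and intersections alike.

\begin{Corollary}[Kalai, Meshulam; Herzog]
For nonzero proper monomial ideals $I$ and $J$,
\begin{enumerate}
\item[(a)] $\projdim(I+J)\leq\projdim(I)+\projdim(J)+1$;
\item[(b)] $\reg(I+J)\leq\reg(I)+\reg(J)-1$;
\item[(c)] $\projdim(I\cap J)\leq\projdim(I)+\projdim(J)$;
\item[(d)] $\reg(I\cap J)\leq\reg(I)+\reg(J)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Apply Corollary~\ref{bounds} to the two pairs in \eqref{examples}. For
(a) and (b), recall that $\projdim(S/L)=\projdim(L)+1$ and
$\reg(S/L)=\reg(L)-1$ for every nonzero proper graded ideal $L$.
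\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} D.~Bayer, I.~Peeva and B.~Sturmfels, Monomial resolutions,
Math. Res. Lett. \textbf{5} (1998), 31--46.

\bibitem{BM} P.~Bubenik and N.~Mili\'cevi\'c, Homological algebra for
persistence modules, arXiv:1905.05744.

\bibitem{FA} L.~Ferraro and R.~Alvarez, A DG $\Gamma$-structure on the
generalized Taylor resolution, arXiv:2507.06364.

\bibitem{GP} H.~Gakhar and J.~A.~Perea, K\"unneth formulae in persistent
homology, arXiv:1910.05656.

\bibitem{HY} S.~H.~Hassanzadeh and S.~Yassemi, A note on the regularity
of products, arXiv:1005.4638.

\bibitem{H} J.~Herzog, A generalization of the Taylor complex
construction, Comm. Algebra \textbf{35} (2007), 1747--1756;
arXiv:math/0512021.

\bibitem{KM} G.~Kalai and R.~Meshulam, Intersections of Leray complexes
and regularity of monomial ideals, J. Combin. Theory Ser. A \textbf{113}
(2006), 1586--1592.

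\bibitem{Ta} D.~K.~Taylor, Ideals generated by monomials in an
$R$-sequence, Ph.D. thesis, University of Chicago, 1966.

\bibitem{Te} N.~Terai, Eisenbud--Goto inequality for Stanley--Reisner
rings, in: Geometric and Combinatorial Aspects of Commutative Algebra,
Lecture Notes in Pure and Appl. Math. \textbf{217}, Dekker, 2001,
379--391.

\bibitem{V} K.~VandeBogert, On constructions related to the generalized
Taylor complex, arXiv:2106.14920.

\bibitem{Y} G.~Yang, A homological theory of functions,
arXiv:1701.02302.

\end{thebibliography}

\end{document}
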